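\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\PROP}{\mathsf{PROP}}
\renewcommand{\epsilon}{\varepsilon}

\title{Settling the Approximability of Welfare\\ in Fair Multigraph Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much social welfare an efficient algorithm can secure under a fairness constraint, when agents are the vertices of a multigraph and goods are its edges. Li, Sun and Wang recently computed a PROPm orientation with half of the optimal welfare, ruled out a PTAS, and left the approximability open. We prove that the optimal ratio is exactly $2$, unless $\mathrm P=\mathrm{NP}$, both for PROPm and for EF1. The hardness holds even when some orientation satisfies both notions and has almost the unconstrained optimal welfare. On simple graphs, we prove a lower bound of $3/2$ for goods and exclude every ratio up to exponential for chores. On hypergraphs of rank $r$, the optimal ratio for PROP1 is $\Theta(r)$. Finally, PROPavg orientations always exist on simple graphs of maximum degree $4$, whereas deciding their existence is NP-complete at maximum degree $5$, even for binary valuations.
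\end{abstract}

\section{Introduction}

Indivisible goods can seldom be divided proportionally or without envy, so both requirements are usually relaxed by one item. For envy, this gives EF1. For proportionality, it gives a hierarchy that depends on which item an agent may add to her bundle: PROPavg \cite{KM} implies PROPm \cite{BGGS}, which implies PROP1. Once a notion is known to be attainable, the next task is to attain it with little loss of efficiency.

In graphical resource allocation \cite{CFKS}, each good is an edge and must go to one of its endpoints. Orientations satisfying EF1 \cite{DEGK} or PROP1 \cite{SWL} always exist. Li, Sun and Wang \cite{LSW} proved the same for PROPm and showed that its price of fairness is $2$. Their algorithm produces an orientation that stays fair when its contested parts are reversed, and keeps the better of the two. It therefore does as well as a coin flip on every edge.

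The factor $2$ is necessary in comparison with the \emph{unconstrained} optimum. In comparison with the best \emph{fair} orientation, one might hope for much more. The hardness result of \cite{LSW} excludes only ratios below $1+10^{-5}$, and that paper lists the approximability as an open direction. It also asks which graphs guarantee PROPavg.

In this paper, we show that the guarantee of the coin flip cannot be improved, and we find the exact degree threshold for PROPavg.

\subsection{Our Contribution}

\paragraph{The Threshold on Multigraphs.}
Our main result, Theorem~\ref{thm:main}, is that maximizing welfare over PROPm orientations has approximation threshold exactly $2$, and that the same holds for EF1. One reduction handles both notions. It applies even if the algorithm may choose, agent by agent, which of the two to satisfy. It needs no assumption beyond $\mathrm P\ne\mathrm{NP}$.

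The difficulty is that fair orientations always exist, so no reduction can force an algorithm to choose a truth value for a variable. We instead reward it for choosing one. A variable doubles its contribution to welfare only if it \emph{commits} to a value, and fairness prevents the committed variables from falsifying a clause. We then use formulas in which committing even a small fraction of the variables is hard.

\paragraph{Simple Graphs and Hypergraphs.}
If each good is available to at most $r$ agents, the best ratio for PROP1 lies between $(r+1)/2$ and $r$, and the best ratio for EF1 is at least $r$. For $r=2$, the PROP1 bound holds on simple graphs, where PROP1 and PROPm coincide. This gives hardness $3/2$ in a case where only NP-hardness of exact optimization was known \cite{LSW}. We do not close the gap between $3/2$ and $2$ on simple graphs.

\paragraph{Graphs That Guarantee PROPavg.}
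On simple graphs, maximum degree $4$ guarantees a PROPavg orientation. At maximum degree $5$, existence is NP-complete for binary valuations. The earlier reduction \cite{LSW} uses degree $6$ and three values.

Chores are treated in Appendix~\ref{app:chores}. The new content of the paper is in the lower bounds. The algorithms are known or follow from standard arguments.

\subsection{Related Work}

\paragraph{Welfare under fairness constraints.}
Aziz et al.~\cite{AHMS} study exact welfare maximization subject to EF1 and PROP1. Barman et al.~\cite{BGJKN} and Bu et al.~\cite{BLLST} prove strong inapproximability for EF1 when goods may interest arbitrarily many agents. Those results do not give a tight bound when each good interests only two. In Theorem~\ref{thm:hyper}(b), we use an agent whose envy keeps two goods out of one bundle, as the independent-set reductions in that line of work do.

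\paragraph{Orientations and hardness of approximation.}
For the max-min objective on graphs, the threshold is also $2$ \cite{CCK}. Representing a variable by two literal agents and a switch edge is standard in this area, and we follow \cite{SWL,LSW}. Lemma~\ref{lem:sat} is an elementary use of Label Cover and the long code \cite{BGS}. It is in the spirit of Holmerin's hardness result for independent sets in hypergraphs \cite{Hol}, and we claim no novelty for it.

\section{Preliminaries}

An instance has agents $N$ and goods $E$. Good $e$ is available to a set $N_e$ of agents, and $E_i$ is the set of goods available to $i$. The \emph{rank} is $\max_e|N_e|$. In a \emph{multigraph}, every $N_e$ has size two, and $E_{ij}=E_i\cap E_j$. The graph is \emph{simple} if always $|E_{ij}|\le1$.

Valuations $v_i$ are additive, nonnegative, and zero outside $E_i$. An \emph{orientation} $\pi$ partitions $E$ into bundles $\pi_i\subseteq E_i$. Agent $i$ \emph{loses} the goods in $E_i\setminus\pi_i$. We write
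\[
\SW(\pi)=\sum_{i\in N}v_i(\pi_i),\qquad \PROP_i=\sum_{e\in E_i}\frac{v_i(e)}{|N_e|}.
\]

\begin{definition}[EF1 and PROP1]
Agent $i$ is \emph{EF1} if every nonempty $\pi_j$ contains a good $g$ with $v_i(\pi_i)\ge v_i(\pi_j\setminus\{g\})$. She is \emph{PROP1} if she loses nothing, or if $v_i(\pi_i)+v_i(e)\ge\PROP_i$ for some good $e$ that she loses.
\end{definition}

\begin{definition}[PROPm and PROPavg \cite{LSW}]
In a multigraph, consider the numbers $\min_{e\in E_{ij}\cap\pi_j}v_i(e)$, one for each neighbor $j$ to whom $i$ loses an edge. Their maximum is the \emph{correction} of $i$. Agent $i$ is \emph{PROPm} if she loses nothing, or if $v_i(\pi_i)$ plus her correction is at least $\PROP_i$. \emph{PROPavg} is defined in the same way, with the average in place of the maximum.
\end{definition}

An orientation has one of these properties if all agents do. We call it \emph{weakly fair} if each agent is EF1 or PROPm. For a notion $\mathcal F$, an \emph{$\alpha$-approximation} is a polynomial-time algorithm that returns an $\mathcal F$ orientation with at least $1/\alpha$ of the maximum welfare among $\mathcal F$ orientations.

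\section{The Approximation Threshold on Multigraphs}\label{sec:main}

Our main result determines the approximability for both notions.

\begin{theorem}\label{thm:main}
On multigraphs, each of PROPm and EF1 admits a $2$-approximation. Unless $\mathrm P=\mathrm{NP}$, neither admits a $(2-\epsilon)$-approximation for any constant $\epsilon>0$.
\end{theorem}

The theorem follows from the next two propositions.

\begin{proposition}\label{prop:upper}
For each of PROPm and EF1, one can compute in polynomial time a fair orientation of a multigraph with at least half of the unconstrained optimal welfare.
\end{proposition}

For PROPm, this is the price-of-fairness theorem of \cite{LSW}. The proof for EF1 is in Appendix~\ref{app:main}.

\begin{proposition}\label{prop:gap}
For every $\delta>0$, given a multigraph instance and a number $W>0$, it is NP-hard to distinguish the following cases.
\begin{enumerate}[leftmargin=3.4em]
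\item[(Yes)] Some orientation is both PROPm and EF1 and has welfare at least $2W$.
\item[(No)] Every weakly fair orientation has welfare at most $(1+2\delta)W$.
\end{enumerate}
This holds even when no orientation has welfare above $(2+\delta)W$.
\end{proposition}

The reduction has three layers. \emph{Literal agents} and \emph{checkers} encode a formula. A \emph{guard} for each variable tests whether that variable is committed. A \emph{collector} accounts for almost all the welfare. The collector can receive one valuable edge in any case, and a second only when the guard's test succeeds.

\subsection{Formulas and Partial Assignments}

A partial truth assignment \emph{falsifies} a clause if it assigns all the clause's variables and makes all its literals false.

\begin{lemma}\label{lem:sat}
For every $\delta\in(0,1)$, it is NP-hard to distinguish the following cases for a CNF formula on $n$ variables in which every clause has at least three literals, on distinct variables.
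\begin{enumerate}[leftmargin=3.4em]
\item[(Yes)] The formula is satisfiable.
\item[(No)] Every partial assignment to at least $\delta n$ variables falsifies a clause.
\end{enumerate}
\end{lemma}

\begin{proof}
A Label Cover instance is a bipartite graph with sides $U,U'$, regular on $U$, with a map $p_e:\Sigma\to\Sigma'$ on each edge. A labeling satisfies $e=(u,w)$ if $p_e$ sends the label of $u$ to the label of $w$. For every $\eta>0$, there are fixed alphabets for which it is NP-hard to tell whether some labeling satisfies all edges or none satisfies more than an $\eta$ fraction \cite{ALMSS,Raz}.

Put $\lambda=2+\log_2(1/\delta)$ and take $\eta<\delta/(2\lambda^2)$. By duplicating labels, assume that $\frac\delta2\, 2^{|\Sigma|}\ge3$. Introduce a variable $x_{u,f}$ for each $u\in U$ and each $f:\Sigma\to\{0,1\}$.

Consider edges $e=(u,w)$ and $e'=(u',w)$, possibly equal, and a partial assignment $\rho$ to at least three of the variables of $u$ and $u'$. Call $\rho$ \emph{explained} if there are $a,a'\in\Sigma$ such that $p_e(a)=p_{e'}(a')$ and
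\[
\rho(x_{u,f})=f(a),\qquad \rho(x_{u',f})=f(a')
\]
wherever $\rho$ is defined. For each unexplained $\rho$, add the clause that is falsified exactly by the extensions of $\rho$. Each pair of edges contributes a constant number of clauses.

If a labeling satisfies all edges and gives $u$ the label $a_u$, set $x_{u,f}=f(a_u)$. All restrictions considered above are then explained, so the formula is satisfied.

Conversely, let $\tau$ assign at least $\delta n$ variables and falsify no clause. Call $u$ \emph{good} if $\tau$ assigns at least a $\delta/2$ fraction of its variables. At least a $\delta/2$ fraction of $U$ is good. For good $u$, let
\[
L_u=\{a\in\Sigma: f(a)=\tau(x_{u,f})\text{ whenever }x_{u,f}\text{ is assigned}\}.
\]
Take edges $e=(u,w)$ and $e'=(u',w)$ with $u,u'$ good. The restriction of $\tau$ to the variables of $u$ and $u'$ must be explained. Hence
\begin{equation}\label{eq:lists}
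p_e(a)=p_{e'}(a')\quad\text{for some }a\in L_u,\ a'\in L_{u'}.
\end{equation}
In particular, $L_u$ is nonempty. Every $f$ whose variable is assigned is constant on $L_u$, and only a $2^{1-|L_u|}$ fraction of all functions have that property. Therefore $|L_u|\le\lambda$.

Give each good $u$ a uniformly random label from $L_u$. For each $w$ with a good neighbor, fix an edge $e'=(u',w)$ with $u'$ good, and label $w$ by $p_{e'}(a')$ for an independent uniform $a'\in L_{u'}$. By \eqref{eq:lists}, each edge at a good vertex is satisfied with probability at least $\lambda^{-2}$. By regularity, some labeling satisfies at least a $\delta/(2\lambda^2)>\eta$ fraction of the edges.
\end{proof}

\subsection{The Reduction}

Take a formula from Lemma~\ref{lem:sat}. For each variable $x$, create two literal agents $x,\bar x$, a guard $g_x$, and a collector $c_x$. For each clause $(\ell_1\vee\dots\vee\ell_k)$, create its own checkers $h_1,\dots,h_k$. Let $d_\ell$ be twice the number of occurrences of the literal $\ell$. The edges are listed below, where a supply pair is created for both $\ell=x$ and $\ell=\bar x$.

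\begin{center}
\begin{tabular}{llll}
\toprule
Edges & Endpoints & Values to the first & Values to the second\\
\midrule
one \emph{link}, for each $t<k$ & $h_t,\ h_{t+1}$ & $1$ & $1$\\
two \emph{occurrence} edges & $h_t,\ \ell_t$ & $1,\ 1$ & $1,\ 1$\\
one \emph{switch} edge & $x,\ \bar x$ & $d_x$ & $d_{\bar x}$\\
two \emph{supply} edges & $\ell,\ g_x$ & $d_\ell,\ d_\ell$ & $1,\ 1$\\
two \emph{prize} edges & $g_x,\ c_x$ & $8,\ 4$ & $H,\ H$\\
\bottomrule
\end{tabular}
\end{center}

A checker has proportional share $3/2$ or $2$. A literal agent $\ell$ has share $2d_\ell$, and a guard has share $8$. Let $B$ be the sum of $v_i(E_i)$ over all agents other than collectors. Set $H=\lceil B/\delta\rceil$ and $W=nH$. Then $B\le\delta W$, so every orientation has welfare at most $(2+\delta)W$.

\begin{lemma}\label{lem:complete}
If the formula is satisfiable, some orientation is both PROPm and EF1 and gives every prize edge to its collector.
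\end{lemma}

\begin{proof}
Fix a satisfying assignment. Give the prize edges to the collectors and the supply edges to the guards. A true literal receives its switch edge and gives up all its occurrence edges. A false literal keeps all its occurrence edges. In each clause, pick a checker adjacent to a true literal, and give each link to its endpoint farther from that checker. Every checker now has an edge. We verify both notions for each type of agent.

A collector loses nothing. A guard has value $4$ and correction $4$, which add up to her share. The only other bundle she values is her collector's, and it is worth $4$ to her once the larger prize is removed.

A literal agent $\ell$ has value $d_\ell$. The supply edges give her correction $d_\ell$, so she is PROPm. Any other bundle contains at most two of her edges, and each is worth at most $d_\ell$ to her. Hence she is EF1.

A checker has value at least $1$, and has correction $1$ if she loses anything. Her share is at most $2$, so she is PROPm. Any other bundle contains at most two of her edges, each worth $1$, so she is EF1.
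\end{proof}

\begin{lemma}\label{lem:local}
Every weakly fair orientation has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every checker receives an edge.
\item A literal agent who loses her switch edge and both supply edges receives all her occurrence edges.
\item If $c_x$ receives both prize edges, then $g_x$ receives all four supply edges.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, we show that a violation leaves some agent neither PROPm nor EF1.

(a) A checker with no edge has value $0$ and correction $1$, while her share is at least $3/2$. Her literal agent holds two edges that are each worth $1$ to her, so EF1 fails as well.

(b) If such an agent $\ell$ also loses an occurrence edge, her value is at most $d_\ell-1$. Her correction is at most $d_\ell$, so she falls short of $2d_\ell$. Her guard's bundle is worth at least $d_\ell$ to her after any one removal.

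(c) If $g_x$ also loses a supply edge, her value is at most $3$. Her correction is $\min\{8,4\}=4$, since a literal neighbor contributes only $1$. Thus she falls short of $8$. The collector's bundle is worth at least $4$ to her after any one removal.
\end{proof}

Call a variable \emph{committed} if both its literal agents lose both their supply edges.

\begin{lemma}\label{lem:commit}
In the No case of Lemma~\ref{lem:sat}, a weakly fair orientation has fewer than $\delta n$ committed variables.
\end{lemma}

\begin{proof}
Assign each committed variable so that the literal holding the switch edge is true. By Lemma~\ref{lem:local}(b), each literal made false holds all its occurrence edges. If a clause with $k$ literals were falsified, its $k$ checkers would have only their $k-1$ links to share. This contradicts Lemma~\ref{lem:local}(a). The partial assignment therefore falsifies no clause, so it assigns fewer than $\delta n$ variables.
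\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We may assume $\delta<1$. In the Yes case, Lemma~\ref{lem:complete} gives welfare at least $2nH=2W$. In the No case, Lemma~\ref{lem:local}(c) shows that $c_x$ receives both prizes only if $x$ is committed. By Lemma~\ref{lem:commit}, every weakly fair orientation has welfare at most
\[
(n+\delta n)H+B\le(1+2\delta)W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} gives the algorithms. Choose $\delta$ with $2-\epsilon<2/(1+2\delta)$. A $(2-\epsilon)$-approximation for either notion returns a weakly fair orientation. In the Yes case of Proposition~\ref{prop:gap}, its welfare exceeds $(1+2\delta)W$, so it distinguishes the two cases.
\end{proof}

\section{Simple Graphs and Hypergraphs}\label{sec:hyper}

We next vary the number of agents who can receive a good.

\begin{theorem}\label{thm:hyper}
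Fix $r\ge2$ and $\epsilon>0$, and consider instances of rank at most $r$.
\begin{enumerate}[label=(\alph*)]
\item PROP1 admits an $r$-approximation. It admits no $(\frac{r+1}2-\epsilon)$-approximation unless $\mathrm P=\mathrm{NP}$. For $r=2$, this lower bound holds on simple graphs, and hence also for PROPm on simple graphs.
\item EF1 admits no $(r-\epsilon)$-approximation unless $\mathrm P=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

The algorithm and part (b) are proved in Appendix~\ref{app:hyper}. For the lower bound in (a), we must avoid parallel edges. A literal agent then sends her two supply edges to different guards, and one guard alone cannot certify a commitment. We restore the test by using a separate copy of the formula for every pair of guards.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:hyper}(a)]
Fix an integer $q\ge2$. Put $Q=q(r-1)$ and apply Lemma~\ref{lem:sat} with $\delta=Q^{-3}$.

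\emph{Formula gadget.} Create the literal agents and switch edges as before, with $d_\ell$ now the number of occurrences of $\ell$. For a clause with $k$ literals, create a path of $k-2$ checkers. Join each literal to one checker by a single occurrence edge, so that every checker has degree three. Links and occurrence edges have value $1$ at both ends. A checker has share $3/2$, so she is PROP1 exactly when she receives an edge.

\emph{Guards.} For each variable $x$, create guards $g_{x,1},\dots,g_{x,Q}$. For each pair $\{a,b\}\subseteq\{1,\dots,Q\}$, create a copy of the formula gadget. In this copy, join each literal agent $\ell\in\{x,\bar x\}$ to $g_{x,a}$ and to $g_{x,b}$ by one supply edge each. A supply edge is worth $d_\ell$ to $\ell$ and $1$ to the guard. Thus $\ell$ has share $2d_\ell$, and each guard has $2(Q-1)$ supply edges.

\emph{Prizes.} Divide the guards of $x$ into $q$ teams of size $r-1$, and create $r+1$ prizes for each team. A prize is available to the team and to one collector, who is eligible for nothing else. It is worth $r(Q-1)$ to each guard in the team and $H$ to the collector. Define $B$ as before, and take $H\ge B$. The instance has rank $r$, and is a simple graph when $r=2$.

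Each guard has share $(Q-1)+(r+1)(Q-1)=(r+2)(Q-1)$. If she has no prize, her best lost good is worth $r(Q-1)$. So a guard with no prize is PROP1 exactly when she holds all her supply edges.

In the Yes case, give the prizes to the collectors and the supply edges to the guards. Orient each copy as in Lemma~\ref{lem:complete}. Each checker has an edge, and each literal agent has value $d_\ell$ and loses an edge worth $d_\ell$. The orientation is PROP1 and has welfare at least $(r+1)qnH$.

In the No case, fix a PROP1 orientation. The conclusion of Lemma~\ref{lem:local}(b) still holds, because $(d_\ell-1)+d_\ell<2d_\ell$. A clause has one more checker than it has links. Hence the proof of Lemma~\ref{lem:commit} applies, and each copy has fewer than $\delta n$ committed variables.

If neither $g_{x,a}$ nor $g_{x,b}$ has a prize, then $x$ is committed in copy $\{a,b\}$. So at most $\binom Q2\delta n$ variables have two or more guards without a prize. The total number of such guards is at most
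\[
n+Q\binom Q2\delta n\le2n.
\]
The guards therefore hold at least $(Q-2)n$ prizes, leaving at most
\[
(r+1)qn-(Q-2)n=(2q+2)n
\]
for the collectors. The welfare is at most $(2q+3)nH$. The ratio between the two cases is at least $(r+1)q/(2q+3)$, which tends to $(r+1)/2$ as $q$ grows.
\end{proof}

\section{PROPavg Orientations on Sparse Graphs}\label{sec:avg}

We finally turn to the graphs on which PROPavg can be guaranteed.

\begin{theorem}\label{thm:avg}
Consider simple graphs.
\begin{enumerate}[label=(\alph*)]
\item If every set of $s$ vertices spans at most $2s$ edges, a PROPavg orientation exists and can be found in polynomial time. This covers graphs of maximum degree $4$, graphs of treewidth $2$, and triangle-free planar graphs.
\item Deciding whether a PROPavg orientation exists is NP-complete for maximum degree $5$ and binary valuations.
\item Some planar graph of treewidth $3$, with binary valuations, has no PROPavg orientation.
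\end{enumerate}
\end{theorem}

An agent who loses a nonempty set $L$ of edges in a simple graph is PROPavg exactly when
\begin{equation}\label{eq:avg}
\Bigl(1-\frac1{|L|}\Bigr)v_i(L)\le\frac12v_i(E_i).
\end{equation}
In particular, losing two edges is always harmless. Parts (b) and (c) adapt the root-and-clique gadget of \cite{LSW}. The proof is in Appendix~\ref{app:avg}.

\section{Conclusion}

On multigraphs, the factor $2$ that PROPm or EF1 may cost in the worst case is also a computational barrier. It remains one on instances where fairness costs almost nothing. Two thresholds are left open. For PROP1, the optimal ratio lies between $(r+1)/2$ and $r$, and already on simple graphs we know no algorithm with ratio below $2$. For EF1, we do not know whether the lower bound $r$ can be matched when $r\ge3$.

\appendix
\section*{Appendix}

\section{Results for Chores}\label{app:chores}

In a chores instance, the numbers $v_i(e)$ are costs, and we minimize the total cost. On a simple graph, an agent is PROPm if she receives nothing, or if her cost is at most $\PROP_i$ after her costliest chore is removed. Reversing all edges is a bijection between the PROPm orientations of a goods instance and those of the chores instance with the same numbers \cite{LSW}. An agent's cost after reversal equals the value she lost before it. Li, Sun and Wang proved APX-hardness on multigraphs, which we strengthen as follows.

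\begin{theorem}
For every constant $c$, it is NP-hard to approximate the minimum total cost of a PROPm orientation within a factor $2^{m^c}$, even on simple graphs. Here $m$ is the number of edges.
\end{theorem}

\begin{proof}
Use the construction of Section~\ref{sec:hyper} with $r=2$, $q=3$, and $H=2^{m^c}B+1$, and regard the edges as chores. We may take $c$ to be an integer, and $H$ has polynomially many bits. In the Yes case, the goods orientation gives all prizes to the collectors, so its reversal costs at most $B$. In the No case, every PROPm goods orientation gives at least $(Q-2)n\ge1$ prizes to guards. Hence every PROPm chores orientation costs at least $H$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:upper} for EF1]
We use the two-agent splitting argument of Kyropoulou, Suksompong and Voudouris \cite{KSV}. Fix adjacent agents $i,j$. Sort $E_{ij}$ by decreasing $v_i$, and pair the first edge with the second, the third with the fourth, and so on. Do the same for $v_j$. The union of these two matchings is bipartite. Hence some partition $(X,Y)$ of $E_{ij}$ separates every pair.

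Suppose that $i$ receives one part and $j$ the other. Remove from $j$'s part its first edge in $i$'s order, if it has one. Each remaining edge of that part is worth no more to $i$ than her own edge from the preceding pair. Since $i$ values nothing else in $\pi_j$, she is EF1 toward $j$. The same holds with the roles exchanged.

The welfare contributions of the two ways to hand out $X$ and $Y$ sum to $v_i(E_{ij})+v_j(E_{ij})$. Choose the better one for each adjacent pair. The resulting orientation is EF1 and has welfare at least $\frac12\sum_i v_i(E_i)$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:hyper}}\label{app:hyper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:hyper}(a)]
We use the rounding of Budish et al.~\cite{BCKM}. Sort each $E_i$ by decreasing value, and write $y(P)=\sum_{e\in P}1/|N_e|$. Consider the fractional orientations in which each agent $i$ receives at least $\lfloor y(P)\rfloor$ goods from every prefix $P$ of $E_i$. The constraints form two laminar families, one for goods and one for agents, so this polytope is integral. It contains the point that divides each good equally among its eligible agents. That point has at least $1/r$ of the unconstrained optimal welfare, and therefore so does a welfare-maximizing vertex $\pi$.

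Suppose that $i$ loses a good, and let $e$ be the first such good in her order. A prefix $P$ that does not contain $e$ lies inside $\pi_i$. If $P$ contains $e$, then $\pi_i\cup\{e\}$ has at least $\lfloor y(P)\rfloor+1$ goods of $P$. In both cases,
\[
|(\pi_i\cup\{e\})\cap P|\ge y(P).
\]
Since $v_i$ is a nonnegative combination of indicators of prefixes, $v_i(\pi_i)+v_i(e)\ge\PROP_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}(b)]
For each pair $\{a,b\}\subseteq\{1,\dots,r\}$, take a copy of the instance of Section~\ref{sec:main} without its collectors and prizes. For each variable $x$, add one collector $c_x$ and prizes $p_{x,1},\dots,p_{x,r}$, each worth $H$ to $c_x$. The prize $p_{x,a}$ is also available to the $r-1$ guards of $x$ in the copies whose index contains $a$, and it is worth $4$ to each. The rank is $r$. Define $B$ as before and set $H=\lceil B/\delta\rceil$.

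In the Yes case, orient each copy as in Lemma~\ref{lem:complete}, and give all prizes to the collectors. A guard has value $4$ and sees two goods worth $4$ in her collector's bundle. The orientation is therefore EF1, with welfare at least $rnH$.

In the No case, fix an EF1 orientation. If $c_x$ holds both $p_{x,a}$ and $p_{x,b}$, the guard in copy $\{a,b\}$ needs all four supply edges. Then $x$ is committed in that copy. Lemma~\ref{lem:commit} uses only the checkers and literal agents, so it applies to each copy. At most $\binom r2\delta n$ collectors therefore receive more than one prize, and the welfare is at most
\[
\Bigl(1+r\binom r2\delta+\delta\Bigr)nH.
\]
Taking $\delta$ small enough proves the claim.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:avg}}\label{app:avg}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
\emph{Part (a).} By Hall's theorem, we can assign each edge to an endpoint so that no vertex is assigned more than two. Let that endpoint lose the edge. Then \eqref{eq:avg} holds for every agent.

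In the other parts, each agent has one or two \emph{favorite} edges of value $1$, and her other edges have value $0$. By \eqref{eq:avg}, such an agent violates PROPavg exactly when she loses all her favorites and at least three edges in total.

\emph{Part (b).} Membership in NP is clear. We build two gadgets.

Gadget $Z$ has an agent $z$ whose favorites are two input edges. She is also adjacent to $p_1,p_2,p_3$, and the favorite of $p_t$ is $zp_t$. The agents $p_1,p_2,p_3,w$ form a $K_4$, and the favorite of $w$ is $wp_1$.

If $z$ loses both inputs, she must receive all three edges $zp_t$. Each $p_t$ can then lose at most one edge of the $K_4$, and $w$ can lose at most two. These five losses cannot cover its six edges. So $z$ must receive an input. When she does, the gadget is satisfied by giving each $p_t$ her favorite and giving $w$ all her edges.

Gadget $F$ has a root $\rho$ whose favorite is one input edge. She is also adjacent to $a_1,\dots,a_4$, and the favorite of $a_t$ is $\rho a_t$. These four agents form a $K_4$. One further edge from each of $a_1,a_2$ forms the inputs of a copy of $Z$. One further edge from each of $a_3,a_4$ forms the inputs of a second copy.

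If $\rho$ loses her input, she can lose at most one other edge, so three of the $a_t$ lose their favorites. Each of these three can lose only one more edge, and the triangle they span uses up all three losses. They therefore receive their edges to the copies of $Z$. One copy then loses both inputs, which is impossible. So $\rho$ must receive her input. When she does, we satisfy the gadget by giving each $a_t$ her favorite and giving each copy of $Z$ both inputs.

Now reduce from 3-SAT in which every clause has three distinct literals and every literal occurs exactly twice, which is NP-complete \cite{BKS}. Join the two literal agents of each variable by a switch edge, which is the favorite of both. Join each literal agent to her two clause agents, and to the root of her own copy of $F$ by its input edge. Give each clause agent one arbitrary favorite. The graph is simple and has maximum degree $5$.

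A literal agent always loses her edge to $F$. She is therefore PROPavg exactly when she receives the switch edge or both clause edges. A clause agent is PROPavg exactly when she receives an edge. Hence, in a PROPavg orientation, the holders of the switch edges form a satisfying assignment. Conversely, given a satisfying assignment, let true literals take the switch edges and give up their clause edges, and let false literals keep theirs. Completing the gadgets as above gives a PROPavg orientation.

\emph{Part (c).} Take vertices $1,\dots,7$ and join two of them when they differ by at most $2$. This graph is outerplanar and has treewidth $2$, maximum degree $4$, and $11$ edges. Add a root adjacent to all seven vertices, and let each of them favor her edge to the root. Take two copies, and join their roots by an edge that both roots favor. The result is planar and has treewidth $3$.

In a PROPavg orientation, the root who loses the joining ed/ge can lose at most one other edge. So six vertices on her side lose their favorites, and each of them can lose at most one more edge. These six vertices span at least $11-4=7$ edges, a contradiction.
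\end{proof}

\end{document}
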